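# On the Least Number of Unit Fractions with Large Denominators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r>0$ be rational. We prove that, for every large $N$, the least number of distinct unit fractions with denominators at least $N$ whose sum is $r$ exceeds $(e^r-1)N$ by a quantity of exact order $\log N$. The case $r=1$ settles a problem of Erdős and Straus. The lower bound comes from a uniform irrationality measure for the sums $1/N+\cdots+1/(M-1)$ with $M$ close to $e^rN$.

## I. Introduction

For a rational number $r>0$, let $k_r(N)$ be the least $k$ for which there are integers $N\le n_1<\cdots<n_k$ with
$$r=\frac1{n_1}+\cdots+\frac1{n_k}.$$
Erdős and Straus [7] showed in 1971 that
$$-C<k_1(N)-(e-1)N<\frac{CN}{\log N}$$
for some constant $C$. This leaves two questions, the first of which appears in [6] and is Problem 295 in [1].

1. Does $k_1(N)-(e-1)N$ tend to infinity?

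2. What is its order of magnitude?

Croot [4] solved the companion problem of minimizing $n_k$. He showed that one can have $n_k\le(e^r+O_r(\log\log N/\log N))N$, and that this error term is sharp. Martin [10] treated the greatest number of terms when $n_k$ is given. The obstruction in those problems is that primes close to $n_k$ cannot divide any denominator. It does not apply here, since $n_k$ is unrestricted. We answer both questions.

**Main Theorem.** *For each rational $r>0$ there are constants $C_1,C_2>0$ such that, for every sufficiently large $N$,*
$$C_1\log N\le k_r(N)-(e^r-1)N\le C_2\log N.$$

The new assertion is the lower bound. The upper bound follows in a few lines from the recent theorem that every $a/b\in(0,1)$ is a sum of $O(\log\log b)$ distinct unit fractions. That theorem is due to OpenAI [11], and Bloom and van Doorn [2, Theorem 1] give a short proof. The lower bound does not use it.

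Put
$$H(N,M)=\sum_{N\le n<M}\frac1n.$$
We deduce the lower bound from the following result.

**Approximation Theorem.** *For each rational $r>0$ there is a constant $C$ with the following property. Suppose that $N$ is sufficiently large and*
$$|M-e^rN|\le\sqrt N. \tag{1}$$
*Then every rational number $\beta\ne H(N,M)$, with denominator $q$, satisfies*
$$|H(N,M)-\beta|\ge(qN)^{-C}.$$

For comparison, Lim and Steinerberger [9] found infinitely many pairs with $|H(N,M)-1|=o(N^{-2})$. Thus for $r=1$ the constant $C$ must exceed $2$.

The two theorems are connected as follows. A representation of $r$ with at most $(e^r-1)N+\log N$ terms agrees with the interval $[N,e^rN)$ apart from $N^{1/2+o(1)}$ denominators of size $O(N)$ and a few larger ones. Adding in the larger ones one at a time gives a sequence of rational approximations to $H(N,M)$. The first has denominator at most $\exp(N^{1/2+o(1)})$, and the last is $H(N,M)$ itself. By the Approximation Theorem, each step raises the denominator to at most a bounded power, so there are $\gg\log N$ steps. A similar growth argument gives the classical lower bound for the length of a representation of $1-1/b$; see [5]. Note that we need the Approximation Theorem for denominators $q$ beyond $e^{\sqrt N}$.

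The Approximation Theorem follows from two propositions. The first turns an unusually good approximation into a polynomial with small coefficients and many zeros. The second says that no such polynomial exists. To state them we need some notation.

From now on $r$ is fixed and $N,M$ satisfy (1). Let $B$ be a positive integer, put
$$\lambda=\sqrt{N/B},$$
and let $\kappa$ be the least positive integer with $\kappa^\kappa\ge\lambda$. Implied constants may depend on $r$ and on the constants in the hypotheses of a statement, but never on $N$, $M$ or $B$. We always take $\lambda$ sufficiently large in terms of these constants. Since
$$\log\lambda=\kappa\log\kappa+O(\kappa), \tag{2}$$
a factor $e^{O(\kappa B)}$ is negligible beside $\lambda^B$.

Let $L_n=\operatorname{lcm}(1,\dots,n)$. We recall that $L_n=e^{O(n)}$ and that $\binom nk$ divides $L_n$. With $p$ running over primes, define
$$\varpi=\prod_{p\le\kappa}p,\qquad \rho=\prod_{p\le\kappa}p^{1/(p-1)},\qquad \rho_j=\prod_{p\le\kappa}p^{\lfloor j/(p-1)\rfloor}.$$
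Then $\varpi\le4^\kappa$, and $\rho\asymp\kappa$ by Mertens' estimate. Also
$$\rho^j/\varpi\le\rho_j\le\rho^j,\qquad \rho_i\rho_j\mid\rho_{i+j}\mid\varpi\rho_i\rho_j,\qquad j!\mid\rho_j\ \ (j\le\kappa), \tag{3}$$
and consequently
$$\rho_j=e^{O(\kappa B)}\lambda^{j/\kappa}\qquad(j=O(\kappa B)). \tag{4}$$
We will use the truncated exponential series and its logarithmic error,
$$T(t)=\sum_{j<\kappa}\frac{t^j}{j!},\qquad f(t)=\log T(t)-t.$$

We say that $F\in\mathbb Q[t,c,x,y]$ has *size at most $S$* if its degree is at most $S\kappa B$ in $t$ and at most $SB$ in each other variable, and it is a linear combination of the polynomials
$$\frac{t^j}{\rho_j}\,c^l\binom xa\binom yb \tag{5}$$
with integer coefficients of absolute value at most $e^{S\kappa B}$. *Bounded size* means size $O(1)$.

In power series in $s$ and $v$, give $s^av^b$ the weight $a+\kappa b$. For a point $\xi=(t,c,x,y)$ with $c\ne0$, let $\operatorname{ord}_\xi F$ be the least weight of a monomial occurring in
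$$F\bigl(t-s,\ cT(s)(1+v),\ x,\ y\bigr), \tag{6}$$
or $\infty$ if there is none.

**Proposition 1.** *Let $m=2^{16}$. There is a constant $S=S(r)$ such that the following holds when $B\ge2$ and $\lambda$ is sufficiently large. Suppose that a rational number $\beta$ with denominator at most $\lambda^{2B}$ satisfies*
$$|H(N,M)-\beta|\le\lambda^{-12mB}.$$
*Then there is a nonzero polynomial $G$ of size at most $S$ with*
$$\operatorname{ord}_{(r,\,1,\,N+i,\,M+j)}G\ge\kappa B\qquad(i,j\in\mathbb Z,\ |i|,|j|\le B). \tag{7}$$

The proof uses three lemmas, which are proved in Section II. Let $\mathcal D_{a,b}F$ be $\varpi\rho_a$ times the coefficient of $s^av^b$ in (6), regarded as a polynomial in $t,c,x,y$.

**Lemma 1.** *Let $F$ and $F'$ have bounded size, and let $i,j,l$ be integers of absolute value $O(B)$, with $l\ge0$. Then*
$$FF',\qquad c\,\partial F/\partial c,\qquad F(t,c,x+i,y+j),\qquad (cT(t))^l,\qquad \mathcal D_{a,b}F$$
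*have bounded size, uniformly in $a$ and $b$. Moreover,*
$$\operatorname{ord}_\xi\mathcal D_{a,b}F\ge\operatorname{ord}_\xi F-a-\kappa b.$$

**Lemma 2.** *We have $f(t)=\sum_{j\ge\kappa}f_jt^j$, where $|f_j|\le(10/\kappa)^j$ and $L_j\rho_jf_j\in\mathbb Z$.*

For the third lemma, write $(x)_l=x(x+1)\cdots(x+l-1)$. Define $A_n$, and polynomials $K_b$ of Krawtchouk type, by
$$A_n(x,y;\theta)=\sum_{l=0}^n\binom nl(-\theta)^l\frac{(x)_l}{(y)_l},\qquad \sum_{b\ge0}K_b(x,y;\theta)w^b=\frac{(1+w)^y}{(1+\theta w)^x}.$$
Comparing terms gives
$$\binom{y+n-1}{n}A_n=\sum_{l=0}^n(-\theta)^l\binom{x+l-1}{l}\binom{y+n-1}{n-l}=K_n(x,y+n-1;\theta). \tag{8}$$

**Lemma 3.** *Let $x=N+O(B)$ and $y=M+O(B)$ be integers, and let $\theta\in\mathbb C$ satisfy $|\theta-e^r|\le e^{O(\kappa)}/\lambda$. For integers $b\ge0$ and $\nu\ge1$ that are $O(B)$,*
$$|K_b(x,y;\theta)|\le e^{O(\kappa B)}\lambda^b$$
*and*
$$\Bigl|H(x,y)-\log\theta-\sum_{1\le n<\nu}\frac{A_n(x,y;\theta)}n\Bigr|\le e^{O(\kappa B)}\lambda^{-\nu}.$$

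To prove Proposition 1 we consider the function $u=H(x,y)-\log c-t$. With $\theta=cT(t)$, Lemmas 2 and 3 expand it as $f(t)+\sum A_n/n$. This series has small coefficients in the sense of (5), and its terms decrease quickly near $(r,1,N,M)$. Siegel's lemma therefore gives a polynomial in $t,c,x,y,u$ which is very small there. If $\beta$ exists, many Taylor coefficients of this polynomial are forced to vanish, and eliminating $u$ produces $G$.

**Proposition 2.** *Fix $S$. If $B$ and $\lambda$ are sufficiently large in terms of $r$ and $S$, then no nonzero polynomial of size at most $S$ satisfies (7).*

Degrees alone cannot prove this, since $G$ may have many more coefficients than there are conditions in (7). We use the fact that $G$ has logarithmic height $O(\kappa B)$, while in the coordinates (5) the points in (7) have height $\gg B\log\lambda$.

The general plan is the classical one of transcendence theory. The auxiliary polynomial is in the spirit of the methods of Runge and Siegel, and the use of binomial polynomials to reduce heights goes back to Fel'dman. The proof of Proposition 2 follows the pattern of Philippon's zero estimate [12] and Faltings's product theorem [8]. It uses standard facts about heights from [3] and [13], which are stated in Section V.

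## II. Technical Lemmas and Their Proofs

*Proof of Lemma 1.* Call a series in $t$ and $s$ *integral* if its terms of total degree $j$ have coefficients in $\rho_j^{-1}\mathbb Z$. By (3), the integral series form a ring containing $T(t)$ and $T(s)$.

We have $\binom xa\binom x{a'}=\sum_{k\le a+a'}\gamma_k\binom xk$, where $\gamma_k\le3^k$ counts the pairs of subsets of sizes $a,a'$ that cover a $k$-element set. Together with (3), this proves the assertion about $FF'$. The assertion about $c\,\partial F/\partial c$ is immediate, and that about translates follows from Vandermonde's identity.

The polynomial $T(t)^l$ is integral and has positive coefficients. Its coefficient of $t^j$, multiplied by $\rho_j$, is at most $T(\rho)^l\le e^{\rho l}=e^{O(\kappa B)}$. So $(cT(t))^l$ has bounded size.

Now consider the coefficient of $c^lv^b\binom x{a'}\binom y{b'}$ in (6). It is an integral polynomial in $t$ and $s$. If we replace its coefficients by their absolute values and put $t=s=\rho$, we get at most $e^{O(\kappa B)}$, because $(2\rho)^j/\rho_j\le2^j\varpi$ and $T(\rho)\le e^\rho$. By (3), its coefficient of $t^js^a$, multiplied by $\varpi\rho_j\rho_a$, is therefore an integer of absolute value at most $e^{O(\kappa B)}$. Since $\mathcal D_{a,b}$ does not increase degrees, $\mathcal D_{a,b}F$ has bounded size.

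Finally, making the substitution (6) twice, with parameters $(s,v)$ and $(s',v')$, amounts to making it once with
$$s''=s+s',\qquad 1+v''=(1+v)(1+v')e^{f(s)+f(s')-f(s+s')}.$$
Give $s'$ and $v'$ the weights $1$ and $\kappa$. Every term of $v''$ has weight at least $\kappa$, so every term of the resulting series has weight at least $\operatorname{ord}_\xi F$. Taking the coefficient of $s'^av'^b$ gives the last assertion. ∎

*Proof of Lemma 2.* For $|t|\le\kappa/10$ we have
$$|T(t)e^{-t}-1|\le e^{2|t|}\frac{|t|^\kappa}{\kappa!}\le\Bigl(\frac{e^{6/5}}{10}\Bigr)^\kappa\le\frac12.$$
So $f$ is analytic and bounded by $1$ on this disc, and it vanishes to order $\kappa$ at $0$. Cauchy's inequality gives the bound for $f_j$. In the expansion $\log T=\sum_{n\ge1}(-1)^{n-1}(T-1)^n/n$, each power $(T-1)^n$ is integral, and only those with $n\le j$ contribute to $t^j$. Hence $L_j\rho_jf_j\in\mathbb Z$. ∎

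*Proof of Lemma 3.* Since $N=\lambda^2B$, (1) gives $|y-\theta x|\le e^{C_0\kappa}\lambda B$ for some constant $C_0>0$. On the circle $|w|=e^{-C_0\kappa}/\lambda$,
$$y\log(1+w)-x\log(1+\theta w)=(y-\theta x)w+O(N|w|^2)=O(B).$$
Cauchy's inequality now gives the bound for $K_b$.

Let $\omega\in(0,1)$ be a random variable with density proportional to $\omega^{x-1}(1-\omega)^{y-x-1}$. The beta integral and its derivative give
$$\mathbb E\,\omega^l=\frac{(x)_l}{(y)_l},\qquad \mathbb E\log\omega=-H(x,y),\qquad \mathbb E\,\omega^{-2}=\frac{(y-1)(y-2)}{(x-1)(x-2)}=O(1).$$
In particular $A_n=\mathbb E(1-\theta\omega)^n$. Now
$$-\log(\theta\omega)-\sum_{1\le n<\nu}\frac{(1-\theta\omega)^n}n=\int_{\theta\omega}^1\frac{(1-z)^{\nu-1}}z\,dz.$$
Since $\operatorname{Re}\theta\ge1$, we have $\operatorname{Re}z\ge\omega$ on the segment of integration. So the integral has modulus at most $|1-\theta\omega|^\nu/\omega$. Take expectations and apply the Cauchy–Schwarz inequality. It remains to show that
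$$\mathbb E|1-\theta\omega|^{2\nu}\le e^{O(\kappa B)}\lambda^{-2\nu}.$$

Put $\theta_0=y/x$, so that $|\theta-\theta_0|\le e^{O(\kappa)}/\lambda$. As $\theta_0$ is real,
$$\mathbb E|1-\theta\omega|^{2\nu}\le4^\nu\bigl(A_{2\nu}(x,y;\theta_0)+|\theta-\theta_0|^{2\nu}\bigr).$$
By (8) and the bound already proved for $K_b$,
$$A_{2\nu}(x,y;\theta_0)\le e^{O(\kappa B)}\lambda^{2\nu}(2\nu/y)^{2\nu}\le e^{O(\kappa B)}\lambda^{-2\nu}.$$
This completes the proof. ∎

## III. Proof of Proposition 1

Put $D=mB$, $\nu=12D$ and $\theta=cT(t)$. We write $A_n$ and $K_b$ for $A_n(x,y;\theta)$ and $K_b(x,y;\theta)$. Define
$$U=\sum_{j<\kappa\nu}f_jt^j+\sum_{1\le n<\nu}\frac{A_n}n,\qquad R=L_{\kappa\nu}^2\binom{y+\nu-1}{\nu}.$$
Both $R$ and $RU$ are polynomials of bounded size. This follows from Lemmas 1 and 2, from (8), and from the identity
$$\binom\nu n\binom{y+\nu-1}\nu=\binom{y+n-1}n\binom{y+\nu-1}{\nu-n}.$$

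**A valuation.** The field $\mathbb Q(t,c,x,y)$ is generated by the independent variables
$$t,\qquad z_1=1-\frac{\theta x}y,\qquad z_2=\frac1y,\qquad z_3=\frac\theta y,$$
since
$$x=\frac{1-z_1}{z_3},\qquad y=\frac1{z_2},\qquad c=\frac{z_3}{z_2T(t)}. \tag{9}$$
Give $t,z_1,z_2,z_3$ the weights $1,\kappa,2\kappa,2\kappa$. For a polynomial in these variables, let $\operatorname{wt}$ be the least weight of a monomial occurring in it, and call the sum of its terms of that weight its *initial form*. Both notions extend to quotients.

The logarithm of the generating function of the $K_b$ is
$$\sum_{k\ge1}(-1)^{k-1}(y-\theta^kx)\frac{w^k}k.$$
Here $y-\theta x=z_1/z_2$ has weight $-\kappa$. For $k\ge2$, the expression $y-\theta^kx$ has weight $-2\kappa$, and its initial form does not involve $z_1$. It follows that $\operatorname{wt}K_b=-\kappa b$, and that the initial form of $K_b$ is a polynomial in $z_1$ with leading term $(z_1/z_2)^b/b!$. Hence
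$$E_{j,l,a,b}=\frac{t^j}{\rho_j}\,c^l\binom xaK_b$$
has weight $j-\kappa(2a+b)$. The leading term in $z_1$ of its initial form is a nonzero multiple of $t^jz_1^bz_2^{-l-b}z_3^{l-a}$. These monomials are distinct, so the initial forms are linearly independent. Therefore *the weight of a linear combination of the $E_{j,l,a,b}$ is the least weight of a term that occurs in it.*

Next, compare coefficients in
$$(1+w_1)^x(1+w_2)^y=\sum_{a,b\ge0}\binom xaK_b\,(w_1+\theta w_2+\theta w_1w_2)^aw_2^b.$$
This expresses $\binom xi\binom yk$ in terms of the $\binom xaK_b$ with $a+b\le i+k$. The coefficients are polynomials in $\mathbb Z[\theta]$ of degree at most $k$, whose own coefficients are at most $3^{i+k}$. By Lemma 1, *every polynomial of bounded size is a combination of the $E_{j,l,a,b}$ with $j=O(\kappa B)$ and $l,a,b=O(B)$, with integer coefficients of absolute value at most $e^{O(\kappa B)}$.*

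**The auxiliary polynomial.** We look for integers $p_{j,l,a,b,k}$, not all zero, such that
$$P(t,c,x,y,u)=\sum_{j\le\kappa D}\ \sum_{l\le D}\ \sum_{a+b\le D}\ \sum_{k\le m}p_{j,l,a,b,k}\,\frac{t^j}{\rho_j}\,c^l\binom xa\binom yb u^k$$
satisfies
$$\operatorname{wt}P(t,c,x,y,U)\ge10\kappa D. \tag{10}$$
There are more than $m\kappa D^4/2=2^{15}\kappa D^4$ unknowns. We describe the linear system (10) in two ways, one to bound its rank and one to bound its coefficients.

First,
$$\theta^l\frac{(x)_l}{(y)_l}=\prod_{i=0}^{l-1}\frac{1-z_1+iz_3}{1+iz_2},$$
so $U$ is a power series in $t,z_1,z_2,z_3$. By (9), so is $z_2^{2D}z_3^DP(t,c,x,y,U)$. Condition (10) says that this last series has no terms of weight less than $16\kappa D$. The rank of the system is therefore at most
$$(16\kappa D)(16D)(8D)^2=2^{14}\kappa D^4.$$

Second, $\operatorname{wt}R=-2\kappa\nu$. So (10) says that the polynomial $R^mP(t,c,x,y,U)$ involves only those $E_{j,l,a,b}$ with
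$$j-\kappa(2a+b)\ge10\kappa D-2\kappa m\nu. \tag{11}$$
Each $R^mU^k$ with $k\le m$ has bounded size. In this form, then, the equations have integer coefficients of absolute value at most $e^{O(\kappa B)}$.

The rank is less than half the number of unknowns. Siegel's lemma, applied to a maximal independent set of these equations, gives a nonzero solution with $|p_{j,l,a,b,k}|\le e^{O(\kappa B)}$. We fix this $P$.

**The polynomial is small.** Fix integers $x,y$ with $|x-N|,|y-M|\le B$, and put
$$u_0=\beta-r+H(x,y)-H(N,M),$$
$$\Psi(s,v)=P\bigl(r-s,\ T(s)(1+v),\ x,\ y,\ u_0-f(s)-\log(1+v)\bigr).$$
Let $s,v$ be complex with $|s|\le1$ and $|v|\le1/\lambda$, and take $t=r-s$ and $c=T(s)(1+v)$. Then
$$\log\theta=r+f(s)+f(t)+\log(1+v), \tag{12}$$
so $|\theta-e^r|\le e^{O(\kappa)}/\lambda$ by Lemma 2.

We have $\binom xa\le x^a/a!\le e^B(x/B)^a$, and similarly for $y$. Together with (4) and Lemma 3, this gives
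$$|E_{j,l,a,b}|\le e^{O(\kappa B)}\lambda^{-j/\kappa+2a+b}$$
for all the indices that occur. Also $R\ge(y/\nu)^\nu\ge e^{-O(B)}\lambda^{2\nu}$. By (11),
$$|P(t,c,x,y,U)|\le e^{O(\kappa B)}\lambda^{-10D}.$$

By Lemma 2, the terms of $f(t)$ with $j\ge\kappa\nu$ contribute at most $e^{O(\kappa B)}\lambda^{-\nu}$. So Lemma 3, (12) and the hypothesis on $\beta$ give
$$\bigl|U-\bigl(u_0-f(s)-\log(1+v)\bigr)\bigr|\le e^{O(\kappa B)}\lambda^{-12D}.$$
Both quantities being compared are $O(1)$. For bounded $u$ we have $|\partial P/\partial u|\le e^{O(\kappa B)}\lambda^{2D}$, since $a+b\le D$ in the definition of $P$. Hence
$$|\Psi(s,v)|\le e^{O(\kappa B)}\lambda^{-10D}.$$
By Cauchy's inequality, the coefficient $\Psi_{a,b}$ of $s^av^b$ satisfies
$$|\Psi_{a,b}|\le e^{O(\kappa B)}\lambda^{-9D}\qquad(a+\kappa b<\kappa D). \tag{13}$$

**The small coefficients vanish.** For $1\le k\le B$ we have
$$\frac B{n+k}\binom{B-1}{k-1}\binom{n+B}B=\binom{n+k-1}{k-1}\binom{n+B}{B-k}.$$
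So $\operatorname{lcm}(n+1,\dots,n+B)$ divides $BL_B\binom{n+B}B$, which is at most $e^{O(B)}\lambda^{2B}$ when $n=O(N)$. The difference $H(x,y)-H(N,M)$ involves two blocks of at most $B$ consecutive denominators. Writing $\operatorname{den}$ for the denominator, we obtain
$$\operatorname{den}(u_0)\le e^{O(B)}\lambda^{6B}.$$

By Lemma 2 and the ring property of integral series, each coefficient in (13) becomes an integer when multiplied by
$$\operatorname{den}(r)^{\kappa D}\rho_{\kappa D}^2\bigl(L_{\kappa D}\operatorname{den}(u_0)\bigr)^m\le e^{O(\kappa B)}\lambda^{8D}.$$
Here one factor $\rho_{\kappa D}$ clears the denominators $\rho_j$ in $P$, and the other clears those arising from $T(s)$ and $f(s)$. The resulting integer has absolute value at most $e^{O(\kappa B)}\lambda^{-D}$, which is less than $1$ by (2). Therefore
$$\Psi_{a,b}=0\qquad(a+\kappa b<\kappa D). \tag{14}$$

**Elimination of $u$.** If $P$ does not involve $u$, take $G=P$. Otherwise put
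$$\partial=c\frac{\partial}{\partial c}-\frac{\partial}{\partial u}.$$
Under the substitution that defines $\Psi$, this operator becomes $(1+v)\,\partial/\partial v$. By (14), for $0\le k\le m$ the same substitution turns $\partial^kP$ into a series with no terms of weight less than $\kappa(D-m)$. Note that $D-m\ge B$.

Let $\varphi$ be a root of $P$, as a polynomial in $u$, in an algebraic closure of $\mathbb Q(t,c,x,y)$. Write $P=(u-\varphi)^\mu P_1$ with $P_1(\varphi)\ne0$ and $1\le\mu\le m$. Then
$$(\partial^\mu P)(\varphi)=\mu!\,\Bigl(-1-c\frac{\partial\varphi}{\partial c}\Bigr)^\mu P_1(\varphi).$$
This is nonzero, because an algebraic function of $c$ cannot have derivative $-1/c$, as one sees by taking residues.

There are at most $m$ roots $\varphi$, and a nonzero polynomial of degree at most $m$ cannot vanish on all of $\{0,\dots,m\}^m$. So there are integers $0\le\gamma_k\le m$ such that $P^*=\sum_{k=1}^m\gamma_k\partial^kP$ vanishes at none of these roots. Put
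$$G=\operatorname{Res}_u(P,P^*)\ne0.$$
This is a determinant of order at most $2m$ whose entries have bounded size, so $G$ has bounded size by Lemma 1. It lies in the ideal $(P,P^*)$ of $\mathbb Q[t,c,x,y,u]$, so it satisfies (7). ∎

## IV. Proof of Proposition 2

For a point of projective space over $\overline{\mathbb Q}$, let $h$ denote its absolute logarithmic height, with the Euclidean norm at the infinite places. Given a positive integer $W$, put
$$\phi_t(t)=\Bigl(\frac{t^j}{\rho_j}\Bigr)_{0\le j\le\kappa W},\qquad \phi_c(c)=(c^l)_{0\le l\le W},\qquad \phi_x(x)=\Bigl(\binom xa\Bigr)_{0\le a\le W},$$
and let $\phi_y=\phi_x$. We call a value of $t$, $c$, $x$ or $y$ *special* if, respectively, $t/\rho$, $c$, $\binom xW$ or $\binom yW$ is a root of unity. Each variable has infinitely many special values. The following lemma is proved in Section V.

**Lemma 4.** *Let $S'$ be a fixed positive integer, let $W=S'B$, and let $\mathcal F$ be a set of polynomials of size at most $S'$. Let $J$ be a nonempty subset of $\{t,c,x,y\}$, and give special values to the variables outside $J$. Put $\Delta=\kappa W^{|J|}$ if $t\in J$, and $\Delta=W^{|J|}$ otherwise.*

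*For an isolated common zero $\xi\in\overline{\mathbb Q}^{\,J}$ of the specialized polynomials, let $\mu(\xi)$ be the colength of the ideal they generate in the local ring at $\xi$, and put $h_J(\xi)=\sum_{z\in J}h(\phi_z(\xi_z))$. Then*
$$\sum_\xi\mu(\xi)\ll\Delta,\qquad \sum_\xi\mu(\xi)h_J(\xi)\ll\kappa B\Delta.$$
*Also, all conjugates of a special value of $x$ or $y$ have modulus at most $2W$.*

Suppose that $G\ne0$ has size at most $S$ and satisfies (7). We work in
$$\Gamma=\{(t,c,x,y)\in\overline{\mathbb Q}^{\,4}:c\ne0\}.$$
A vector $g\in\mathbb Z^2$ acts on $\Gamma$ by translation of $(x,y)$, and $|g|$ denotes its maximum norm. Put $\xi_0=(r,1,N,M)$ and $n=\lfloor B/13\rfloor$.

**Choice of a component.** For $1\le k\le13$, let $\mathcal F_k$ consist of the translates, by all $g$ with $|g|\le kn$, of the polynomials $\mathcal D_{a,b}G$ with $a+\kappa b<k\kappa n$. By Lemma 1 these have size at most some constant integer $S'$, and we take $W=S'B$. The common zeros of $\mathcal F_k$ in $\Gamma$ form the set
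$$Z_k=\{\xi\in\Gamma:\operatorname{ord}_{\xi+g}G\ge k\kappa n\text{ whenever }|g|\le kn\}.$$
We have $\xi_0\in Z_{13}$, and $Z_{k+1}+g\subseteq Z_k$ for $|g|\le n$.

The dimension of $Z_k$ at $\xi_0$ lies between $0$ and $3$ and does not increase with $k$. So for some $k\in\{1,4,7,10\}$ it is the same for $Z_k$ and $Z_{k+3}$. Hence some irreducible component $V$ of $Z_k$ passes through $\xi_0$ and lies in $Z_{k+3}$.

Let $|g|\le n$. Then $V+g$ lies in $Z_{k+2}$, and it is a component of $Z_{k+1}$. Indeed, if $V+g\subseteq V'\subseteq Z_{k+1}$ with $V'$ irreducible, then $V\subseteq V'-g\subseteq Z_k$, and so $V'=V+g$. Put $\mathcal F=\mathcal F_{k+1}$. By Lemma 1,
$$\operatorname{ord}_\xi F\ge\kappa n\qquad(F\in\mathcal F,\ \xi\in V+g,\ |g|\le n). \tag{15}$$
Let $\tau$ be the number of distinct varieties among these translates $V+g$.

**Specialization.** Choose a transcendence basis $I$ of the function field of $V$ greedily from the coordinates, taken in the order $x,y,t,c$. Let $J$ be the set of remaining coordinates; it is nonempty because $G\ne0$. The number $d=|I\cap\{x,y\}|$ is the dimension of the projection of $V$ to the $(x,y)$-plane.

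The projection of each $V+g$ to the coordinates in $I$ is dominant and generically finite. The intersection of $V+g$ with the other components of $Z_{k+1}$ has smaller dimension, and tuples of special values are Zariski dense. We may therefore give special values to the variables in $I$ so that each of the $\tau$ translates contains an isolated zero $\xi$ of the specialized family lying on no other component. Fix one such point on each translate.

We claim that each of these points satisfies
$$\mu(\xi)\gg\Delta/B^{2-d}. \tag{16}$$
Setting $x$ and $y$ equal to their values at $\xi$ can only lower the colength, so we do this. There are four possibilities.

- If $t,c\in J$, then $s,v$ in (6) are local coordinates for $(t,c)$. By (15), $\mu(\xi)$ is at least the number of monomials of weight less than $\kappa n$, which is at least $\kappa n^2/2$.
- If $c\in J$ and $t\in I$, put $s=0$. Each $F\in\mathcal F$ is then divisible by $v^n$, so $\mu(\xi)\ge n$.
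- If $t\in J$ and $c\in I$, then $c$ is transcendental over $\overline{\mathbb Q}(x,y,t)$ on $V$. So we may vary the coordinate $c$ of $\xi$ freely without leaving $V+g$. Write $F=\sum_lF_l(t)c^l$. By (15), $\sum_lF_l(\xi_t-s)T(s)^lc^l$ is divisible by $s^{\kappa n}$ for every $c\ne0$. Hence so is each $F_l(\xi_t-s)$, and $\mu(\xi)\ge\kappa n$.
- If $t,c\in I$, we use $\mu(\xi)\ge1$.

Since $n\asymp W\asymp B$, this proves (16). Let $h_0$ be the least value of $h_J$ at our $\tau$ points. Lemma 4 now gives
$$\tau\ll B^{2-d},\qquad \tau h_0\ll\kappa B^{3-d}. \tag{17}$$
In view of (2), we reach a contradiction as soon as we show that
$$\tau\gg B^{2-d}\qquad\text{and}\qquad h_0\gg B\log\lambda. \tag{18}$$

We will use two observations. First, if all conjugates of an algebraic number $x$ have modulus $\gg N$, then the coordinates $1$ and $\binom xW$ of $\phi_x(x)$ show that
$$h(\phi_x(x))\ge W\log(N/W)-O(W)\gg B\log\lambda. \tag{19}$$
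Second, let $\Lambda\subseteq\mathbb Z^2$ be the stabilizer of $V$. Then $\tau$ is the number of cosets of $\Lambda$ that meet the square $|g|\le n$. If $\Lambda$ has rank at most $1$, each coset has at most $2n+1$ points in the square, and so $\tau\ge2n+1$.

**The case $d=0$.** Here $V$ projects to the single point $(N,M)$. Thus $\tau=(2n+1)^2$, and at each of our points $x$ is an integer $N+O(B)$. By (19), we have (18).

**The case $d=1$.** Since $V$ projects to a curve, $\Lambda$ has rank at most $1$, and so $\tau\gg B$. On the other hand $\tau\ll B$ by (17), so some coset of $\Lambda$ has $\gg B$ points in the square. As $B$ is large, $\Lambda$ is generated by a nonzero vector $(g_1,g_2)$ of norm $O(1)$.

The closure of the projection of $V$ is an irreducible curve containing $(N,M)+\Lambda$, so it is a line. At each of our points, therefore, $g_2x-g_1y$ is a rational integer equal to
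$$g_2N-g_1M+O(B)=(g_2-g_1e^r)N+O(\sqrt N+B).$$
There are only boundedly many possibilities for $(g_1,g_2)$, and $e^r$ is irrational. So this integer has absolute value $\gg N$.

One of $x,y$ belongs to $I$, and all its conjugates are $O(B)$. The other belongs to $J$, and all its conjugates must then have modulus $\gg N$. By (19), we again have (18).

**The case $d=2$.** By (17), $\tau\ll1$, so $\Lambda$ has rank $2$ when $B$ is large. Then $\Lambda$ is Zariski dense in the plane. Hence $V=V_0\times\overline{\mathbb Q}^{\,2}$, where $V_0$ is a point or an irreducible curve in the $(t,c)$-plane, and $(r,1)\in V_0$.

If $t=r$ on $V_0$, then $t\in J$. The coordinates $1$ and $r^{\kappa W}/\rho_{\kappa W}$ of $\phi_t(r)$, together with (4), give
$$h_0\ge\log\rho_{\kappa W}-O(\kappa W)\gg B\log\lambda.$$
So (18) holds here too.

It remains to treat a curve $V_0$ on which $t$ is not constant. On such a curve $c=\varphi(t)$ for a nonzero algebraic function $\varphi$. Choose values of $x,y$ for which $G_0(t,c)=G(t,c,x,y)$ is not identically zero. Substituting $v=e^s/T(s)-1=O(s^\kappa)$ in (6), we find that $G_0(t-s,ce^s)=O(s^{\kappa n})$ at every point of $V_0$. Thus, with
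$$\delta=-\frac\partial{\partial t}+c\frac\partial{\partial c},$$
the polynomial $\delta^aG_0$ vanishes on $V_0$ for every $a<\kappa n$.

Write $G_0=(c-\varphi)^aG_1$ with $G_1(\varphi)\ne0$. Then $a\le SB<\kappa n$, and
$$(\delta^aG_0)(\varphi)=a!\,(\varphi+\varphi')^aG_1(\varphi).$$
This is nonzero, since no nonzero multiple of $e^{-t}$ is algebraic. This last contradiction proves the Proposition. ∎

## V. Proof of Lemma 4

We first estimate the coordinates of $\phi_z$ at a special value of $z$. For $z=c$ they are roots of unity. For $z=t$ they are roots of unity times $\rho^j/\rho_j$, so they are algebraic integers whose conjugates have modulus at most $\varpi$.

Suppose that $\binom xW=\zeta$ is a root of unity. Then $|x|\le2W$, since otherwise $|\binom xW|>W^W/W!\ge1$. The same holds for every conjugate of $x$, which proves the last assertion of the lemma. It also shows that all conjugates of $\binom xa$, for $a\le W$, have modulus at most $(3W)^a/a!\le e^{3W}$.

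Let $\mathcal M$ be the $\mathbb Z[\zeta]$-module spanned by the numbers $\binom xa$ with $0\le a\le W$. A product of two of them is an integer combination of the $\binom xk$ with $k\le2W$. For $0\le k\le W$,
$$\binom{W+k}k\binom x{W+k}=\zeta\binom{x-W}k\in\mathcal M.$$
Hence $L_{2W}\binom xa\mathcal M\subseteq\mathcal M$, and so $L_{2W}\binom xa$ is an algebraic integer.

In every case, then, the coordinates of $L_{2W}\phi_z$ at a special value are algebraic integers whose conjugates have modulus at most $e^{O(\kappa B)}$. In particular, $h(\phi_z)=O(\kappa B)$ at special values.

We now use the normalized Faltings, or Fubini–Study, height $h(X)$ of an irreducible projective variety $X$ over $\overline{\mathbb Q}$, extended additively to cycles. It has the following properties; see [3, §3.2] for (i) and (ii), and [13, Theorem 5.2] for (iii).

(i) We have $h(X)\ge0$. For a point, $h$ is the height used in Section IV.

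(ii) If $\dim X\ge1$ and the linear form $\ell$ does not vanish identically on $X$, then the cycle $X\cdot\operatorname{div}\ell$ has degree $\deg X$ and height at most $h(X)+h(\ell)\deg X$. Here $h(\ell)$ is the height of the coefficient vector of $\ell$.

(iii) If the points of height at most $\eta$ are Zariski dense in $X$, then $h(X)\le(\dim X+1)\,\eta\deg X$.

Put $d=|J|$. The Segre product of the maps $\phi_z$, for $z\in J$, extends to an embedding of $(\mathbb P^1)^d$. Its image $X$ is smooth and has degree $d!\,\Delta$, and the image of a point $\xi$ has height $h_J(\xi)$. The points with special coordinates are Zariski dense, so (iii) gives
$$h(X)\ll\kappa B\Delta.$$

We may assume that $\mathcal F$ is linearly independent, so that $|\mathcal F|=O(\kappa B^4)$, and that there is at least one isolated zero. Choose linear combinations $\ell_1,\dots,\ell_d$ of the specialized polynomials, with roots of unity as coefficients, such that every isolated zero $\xi$ is an isolated zero of $\ell_1,\dots,\ell_d$. This can be done one step at a time. At each step we need a combination that vanishes identically on none of finitely many positive-dimensional components through the points $\xi$. This excludes finitely many proper subspaces of coefficient vectors, and tuples of roots of unity are Zariski dense.

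By (5), each $\ell_i$ is a linear form in the coordinates of $X$. After multiplication by $L_{2W}^4$, its coefficients are algebraic integers whose conjugates have modulus at most $e^{O(\kappa B)}$. So $h(\ell_i)=O(\kappa B)$.

Intersect $X$ successively with $\ell_1=0,\dots,\ell_d=0$. Before each step, discard the components on which the next form vanishes identically. No discarded component passes through one of the points $\xi$, since $\xi$ would then fail to be isolated. By (i) and (ii), the final zero-cycle has degree at most $d!\,\Delta$ and height $O(\kappa B\Delta)$.

The forms $\ell_i$ make up a regular sequence in the local ring of $X$ at $\xi$. So the multiplicity of $\xi$ in this cycle is the colength of $(\ell_1,\dots,\ell_d)$, which is at least $\mu(\xi)$. Both estimates of the lemma follow. ∎

## VI. Proof of Main Theorem

**The Approximation Theorem.** By Propositions 1 and 2, there are constants $B_0,\lambda_0\ge2$, with $B_0$ an integer, for which the following holds. Put $B_1=\lfloor N/\lambda_0^2\rfloor$ and $Q_B=(N/B)^B$. If $B_0\le B\le B_1$, then every rational $\beta$ with denominator $q\le Q_B$ satisfies
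$$|H(N,M)-\beta|>Q_B^{-6m}.$$
We take $N$ so large that $B_1\ge B_0$.

Suppose first that $q\le Q_{B_1}$, and let $B\ge B_0$ be least with $Q_B\ge q$. Since $Q_{B_0}\le N^{B_0}$ and $Q_{j+1}\le NQ_j$ for every $j\ge1$, we have $Q_B\le N^{B_0}q$. Therefore
$$|H(N,M)-\beta|>(N^{B_0}q)^{-6m}.$$
If instead $q>Q_{B_1}\ge4^{B_1}$, then $L_M=e^{O(N)}\le q^{O(1)}$. Since $\beta\ne H(N,M)$, we get
$$|H(N,M)-\beta|\ge\frac1{qL_M}\ge q^{-O(1)}.$$
This proves the Approximation Theorem. Let $C$ be the constant it provides.

**The lower bound.** Put $M=\lceil e^rN\rceil$ and $H=H(N,M)$, so that $H=r+O(1/N)$. Let $\mathcal A$ be a finite set of integers, all at least $N$, whose reciprocals sum to $r$. Write $|\mathcal A|=M-N+\sigma$. We must show that $\sigma\gg\log N$, so we may assume that $\sigma\le\log N$.

Let $\mathcal E$ be the symmetric difference of $\mathcal A$ and $\{N,\dots,M-1\}$. Then
$$\sum_{n\in\mathcal E}\Bigl|\frac Mn-1\Bigr|=\sum_{N\le n<M}\Bigl(\frac Mn-1\Bigr)-\sum_{n\in\mathcal A}\Bigl(\frac Mn-1\Bigr)=M(H-r)+\sigma=\sigma+O(1). \tag{20}$$
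Let $n_1<\cdots<n_\ell$ be the elements of $\mathcal A$ that exceed $2M$, and let $\mathcal E_0$ be the rest of $\mathcal E$. By (20),
$$\ell\le2\sigma+O(1),\qquad \sum_{n\in\mathcal E_0}|n-M|\ll N\log N. \tag{21}$$
The elements of $\mathcal E_0$ are distinct integers, so $|\mathcal E_0|\ll\sqrt{N\log N}$.

For $0\le j\le\ell$, put
$$\beta_j=H+\sum_{j<i\le\ell}\frac1{n_i},$$
and let $q_j$ be the denominator of $\beta_j$. Since the reciprocals of $\mathcal A$ sum to $r$,
$$\beta_0=r+\sum_{n\in\mathcal E_0,\ n<M}\frac1n-\sum_{n\in\mathcal E_0,\ n\ge M}\frac1n.$$
Hence $\log(q_0N)\ll\sqrt N(\log N)^{3/2}$.

At the other end, $\beta_\ell=H$. Each prime $p$ with $\max(N,M/2)\le p<M$ divides exactly one of the integers $N,\dots,M-1$, and so it divides $q_\ell$. By the Prime Number Theorem, $\log q_\ell\gg N$.

For $j<\ell$ we have $\beta_j>H$, and the Approximation Theorem gives
$$(q_jN)^{-C}\le\beta_j-H\le\frac\ell{n_{j+1}}.$$
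Since $\ell\le N$ and $q_{j+1}\le q_jn_{j+1}$, it follows that $q_{j+1}N\le(q_jN)^{C+2}$. Iterating, we find that
$$N\ll(C+2)^\ell\sqrt N(\log N)^{3/2}.$$
Thus $\ell\gg\log N$, and $\sigma\gg\log N$ by (21).

**The upper bound.** Let $M'$ be the largest integer with $H(N,M')\le r$, so that $M'=e^rN+O(1)$. The remainder $r-H(N,M')$ lies in $[0,1/M')$ and has denominator at most $e^{O(N)}$. If it is nonzero, then by [2, Theorem 1] it is a sum of $O(\log N)$ distinct unit fractions. Each of these is smaller than $1/M'$, so none of them occurs in $H(N,M')$. Hence
$$k_r(N)\le M'-N+O(\log N)=(e^r-1)N+O(\log N),$$
and the proof is complete. ∎
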